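\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\title{Sharp Limits on the Optical Effects of Non-time-orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The largest effect that the non-time-orthogonality of a rotating frame can have on a passive linear optical apparatus is determined from Maxwell's equations, with no ray approximation and no expansion in speed. The apparatus may have any shape and may contain dispersive, absorbing and anisotropic media. For light of quality factor $Q$, a general signal changes by at most about $\kappa Q$, and a reciprocal signal, such as a cavity reflection, by at most about $2\kappa^2Q^2$. Here $\kappa$ is the largest fractional Sagnac delay of a loop inside the apparatus. Both limits are found in closed form and shown to be optimal for every region. Unless the apparatus encircles the axis, $\kappa$ is set by its width and not by the surface speed. It follows that the air and water test of Byl et al.\ is insensitive to that speed at every order, and that non-time-orthogonality cannot explain the Brillet and Hall signal in an unstrained cavity.
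\end{abstract}

\section{Introduction}

In 1979 Brillet and Hall~\cite{BH} turned a Fabry--Perot cavity on a table and recorded an unexplained fractional frequency variation of about $2\times10^{-13}$, fixed in the laboratory. This is comparable to $v^2/c^2=1.4\times10^{-12}$, where $v$ is the local speed of the earth's surface. In 1985 Byl, Sanderse and van der Kamp~\cite{Byl} looked for an effect of first order in $v/c$ and found none. Klauber~\cite{K1} then showed that the first order terms in their test cancel in the non-time-orthogonal (NTO) frame of the rotating earth. He left a second order remainder undetermined, and argued that non-time-orthogonality produces the Brillet and Hall signal~\cite{K1,K2}.

Other treatments of optics in rotating frames are of two kinds. Ray theory gives exact transit times along prescribed paths~\cite{Post,Harris}. Wave theory has been worked out for particular structures, usually by expanding in the rotation rate. Examples are the studies of waveguides by Mieling~\cite{Mieling}, of microcavities by Sunada and Harayama~\cite{SH}, and of coupled resonator gyroscopes by Terrel, Digonnet and Fan~\cite{TDF}. Neither kind of treatment says how large the effect can be in an arbitrary structure, where resonance, diffraction and dispersion might amplify it. We know of no earlier answer to that question.

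We first recall the ray analysis and isolate the geometric quantity that matters. We then derive two limits, (\ref{first}) and (\ref{second}), which hold for every passive linear apparatus at rest in a stationary frame, and we show that neither can be lowered. Finally we apply them to the Byl, Brillet--Hall and Sagnac experiments.

Several of our tools are borrowed. Complex frequency is an established way to treat finite bandwidth~\cite{Shim,MM}. Cassier, Welters and Milton~\cite{CWM} proved that a Maxwell response is a Herglotz function of several material parameters. The Schwarz--Pick lemma has recently been applied to optical tuning elements~\cite{Tuning}. We also use a theorem of Agler and Young~\cite{AY}. The new step is to represent rotation exactly as two opposite frequency shifts which reciprocity interchanges.

\section{Ray Analysis in the Rotating Frame}

The material of this section is known in substance. We set $c=1$.

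\subsection{The Experiment}

Byl et al.\ passed one half of a laser beam through air and the other half through water, recombined them, and watched the fringes as the instrument was turned.

Any stationary metric can be written
\begin{equation}\label{metric}
ds^2=-N^2(dt-a)^2+h ,
\end{equation}
where the function $N>0$, the spatial one-form $a$ and the proper spatial metric $h$ are independent of $t$. The time coordinate is orthogonal to space where $a=0$. From now on lengths, norms, volumes and vector operations refer to the \emph{optical metric} $g=h/N^2$. In flat spacetime, a frame with angular velocity $\Omega$ has
\begin{equation}\label{rot}
N^2=1-\Omega^2r^2,\qquad a=\frac{\Omega r^2}{N^2}\,d\phi,\qquad
h=dr^2+\frac{r^2}{N^2}\,d\phi^2+dx_3^2 .
\end{equation}
Thus $|d\phi|=N^2/r$, and $|a|=\Omega r$ is the surface speed.

A ray in a co-rotating medium of index $n$ obeys $dt=n\,d\ell+a$. The last term does not contain $n$. It contributes to the time difference between the two beams only through its integral around the narrow loop that they enclose. This is the origin of the cancellation found in~\cite{K1}.

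\subsection{The Measure of Non-time-orthogonality}\label{sec:kappa}

Resetting the clocks by $t\to t-\chi(x)$ replaces $a$ by $a-d\chi$ and leaves $N$ and $h$ alone. For a bounded connected Lipschitz region $D$, with the metric smooth on its closure, put
\begin{equation}\label{kstar}
\kappa_*(D)=\sup_{C}\ \frac{1}{\ell(C)}\oint_C a ,
\end{equation}
where $C$ runs over closed curves in $D$ and $\ell(C)$ is the optical length. This is the \emph{weight} of Harris~\cite{Harris}. As with Ma\~n\'e's critical value~\cite{CIPP}, it has the dual form
\begin{equation}\label{dual}
\kappa_*(D)=\min_{\chi\ \mathrm{Lipschitz}}\ \operatorname*{ess\,sup}_D|a-d\chi| .
\end{equation}
Indeed, integrating around $C$ (after mollifying) shows that no $\chi$ does better than $\kappa_*$. Conversely, let $\chi(x)$ be the supremum of $\int a-\kappa_*\ell$ over paths from a fixed point to $x$. It is finite, as one sees by closing each path with a fixed return path. Extending paths in both directions gives $|\chi(y)-\chi(x)-\int_x^y a|\le\kappa_*\ell$ along any path from $x$ to $y$, which proves (\ref{dual}).

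Two estimates will be needed. Suppose first that, in the frame (\ref{rot}), $D$ lies in $R_1\le r\le R_2$ and does not encircle the axis, so that $\phi$ is single valued. Put $R=\sqrt{R_1R_2}$, $v=\Omega R$, $w=R_2-R_1$, and take $\chi=\Omega R^2\phi/(1-v^2)$. Then
\begin{equation}\label{width}
|a-d\chi|=\frac{\Omega\,|r-R^2/r|}{1-v^2},\qquad\text{so that}\qquad
\kappa_*\le\frac{\Omega w}{1-v^2}.
\end{equation}
On the earth this is $2.4\times10^{-13}$ per metre of width, whereas $v\approx1.2\times10^{-6}$.

Suppose next that $D$ lies in a tube of small radius $\delta$ about a smooth curve with arc length $s$. Let $\chi$ be the integral of $a$ outward along the normal rays. Stokes' theorem, applied to the strips swept out by these rays, gives
\begin{equation}\label{tube}
|a-d\chi-a_s(s)\,ds|\le\delta\,\sup|da|\;(1+O(\delta)),
\end{equation}
where $a_s(s)$ is the tangential component on the curve. For an open curve $a_s\,ds$ can be removed as well. Since $|da|=2\Omega/N$ in (\ref{rot}), a thin open tube has $\kappa_*\lesssim2\Omega\delta/N$, whatever its length or direction.

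\section{Maxwell Theory and NTO Frames}

\subsection{The Apparatus}\label{sec:app}

Let the fields vary as $e^{-izt}$, with
\begin{equation}
z=\omega+i\gamma,\qquad \gamma>0,\qquad Q=\frac{|z|}{2\gamma}.
\end{equation}
For media at rest in the frame (\ref{metric}), Maxwell's equations are exactly~\cite{Post,LL}
\begin{equation}\label{maxwell}
\curl E=iz(\mu H+a\times E),\qquad \curl H=-iz(\varepsilon E-a\times H).
\end{equation}
Here $\varepsilon$ and $\mu$ are the proper relative permittivity and permeability tensors at the local frequency $z/N$. As usual, the proper constitutive law is taken to be local and unaffected by the rotation. Write
\begin{equation}
\psi=(E,H),\qquad W=\operatorname{diag}(\varepsilon,\mu),\qquad K\psi=(-a\times H,\ a\times E).
\end{equation}
The coefficient matrix of (\ref{maxwell}) is then $A=z(W+K)$. The matrix $K$ is real and symmetric, with norm $|a|$.

We allow $W$ to be any bounded measurable function of position. The media are \emph{passive} if
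\begin{equation}\label{passive}
\im\,[z(W-I)]\ge0,
\end{equation}
where $\im X=(X-X^\dagger)/2i$. This is the standard condition for causal media without gain~\cite{WAJ}. They are \emph{reciprocal} if $\varepsilon$ and $\mu$ are symmetric.

The apparatus fills a bounded Lipschitz region $D$. A relatively open part $\Gamma$ of the boundary carries the ports. The rest is perfectly conducting, and may be lined with absorber. On $\Gamma$, with outward normal $\nu$ and tangential field $E_T$, the incoming and outgoing amplitudes are
\begin{equation}\label{ports}
u=\tfrac12(E_T-H\times\nu),\qquad u_{\rm out}=\tfrac12(E_T+H\times\nu).
\end{equation}
Any fixed smooth metric may be used on $\Gamma$. That choice only sets the reference admittance of the ports. We select finitely many real orthonormal mode profiles on $\Gamma$, and let $S[A]$ be the matrix of $u\mapsto u_{\rm out}$ between them.

Let $J=\operatorname{diag}(I,-I)$. The Appendix shows that, for bounded coefficient matrices with $\im A,\ \im B\ge\beta>0$, the matrix $S[A]$ exists, is holomorphic in $A$, and obeys
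\begin{gather}
\|S[A]\|<1,\qquad S[JA^{\mathsf T}J]=S[A]^{\mathsf T},\label{props}\\
\|S[A]-S[B]\|\le\frac{\sup\|A-B\|}{2\beta}.\label{lip}
\end{gather}

We wish to compare
\begin{equation}
S_a=S[z(W+K)]\qquad\text{and}\qquad S_0=S[zW].
\end{equation}
The second describes the \emph{reference apparatus}. It has the same materials, proper dimensions and clock rates as the first, but is time orthogonal. By Poisson's formula, an amplitude at frequency $z$ is the average of the real frequency amplitude over a Lorentzian line of centre $\omega$ and half width $\gamma$. So $Q$ is essentially the quality factor of that line. Monochromatic light and cavity resonances are treated in section~\ref{sec:tests}.

A \emph{signal} is any holomorphic function $F(S)$ on the ball $\|S\|<1$ with $|F|<1$. Every transmission or reflection amplitude is a signal. A signal is \emph{reciprocal} if $F(S^{\mathsf T})=F(S)$. Examples are $S_{11}$, $S_{12}S_{21}$ and $\det S$. We write $F_a=F(S_a)$ and $F_0=F(S_0)$, and measure their difference by
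\begin{equation}
\rho(F_a,F_0)=\left|\frac{F_a-F_0}{1-\overline{F_0}F_a}\right|\ \ge\ \tfrac12|F_a-F_0| .
\end{equation}
The corresponding distance in the upper half plane is $\rho_{\mathbb H}(\zeta,\zeta')=|\zeta-\zeta'|/|\zeta-\overline{\zeta'}|$. The Schwarz--Pick lemma says that holomorphic maps do not increase these distances.

Resetting the clocks multiplies $\psi$, $u$ and $u_{\rm out}$ by $e^{-iz\chi}$, and the mode profiles always refer to the synchronization in use. If the ports are small enough for $\chi$ to be constant on each, $S_{jk}$ is merely multiplied by $e^{-iz(\chi_j-\chi_k)}$. This changes neither the three reciprocal signals just named nor any real frequency intensity $|S_{jk}|^2$. In the applications we take the ports to be that small, counting the beam forming optics as part of the apparatus. We are then free to use the best synchronization (\ref{dual}).

\subsection{Rotation as a Pair of Frequency Shifts}

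Suppose that $|a|\le\kappa$ in $D$, with $0<\kappa<1$. The matrices
\begin{equation}
P_\pm=\tfrac12\,(I\pm K/\kappa)
\end{equation}
are then positive semidefinite, and their sum is $I$. Hold $z$ fixed, and for $\zeta_+,\zeta_-$ in the upper half plane define
\begin{equation}\label{two}
A(\zeta_+,\zeta_-)=z(W-I)+\zeta_+P_++\zeta_-P_- .
\end{equation}
By (\ref{passive}), $\im A\ge\min(\im\zeta_+,\im\zeta_-)>0$. Therefore $f=F(S[A(\zeta_+,\zeta_-)])$ is holomorphic in both variables, and $|f|<1$. Moreover
\begin{equation}\label{points}
A(z,z)=zW,\qquad A\big((1+\kappa)z,(1-\kappa)z\big)=z(W+K).
\end{equation}
Hence $F_0$ and $F_a$ are two values of one bounded holomorphic function.

Map each half plane onto the unit disc by $\lambda=(\zeta-z)/(\zeta-\bar z)$, and regard $f$ as a function on the bidisc. The first point in (\ref{points}) goes to the origin. The second goes to
\begin{equation}\label{lam}
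\lambda_\pm=\frac{\pm\xi}{1\pm\xi},\qquad \xi=\frac{\kappa z}{2i\gamma},\qquad
|\xi|=\kappa Q,\qquad \re\xi=\frac{\kappa}{2}.
\end{equation}

\subsection{General Signals}

From (\ref{lam}), $|\lambda_\pm|^2=\kappa^2Q^2/(1\pm\kappa+\kappa^2Q^2)$, so $|\lambda_+|\le|\lambda_-|$. The function $t\mapsto f(t\lambda_+/|\lambda_-|,\,t\lambda_-/|\lambda_-|)$ thus maps the unit disc into itself. It equals $F_0$ at $t=0$ and $F_a$ at $t=|\lambda_-|$. The Schwarz--Pick lemma gives our first result.

\medskip\noindent
\emph{For every passive apparatus with $|a|\le\kappa<1$, every $z$ with $\gamma>0$, and every signal,}
\begin{equation}\label{first}
\rho(F_a,F_0)\le\frac{\kappa Q}{\sqrt{1-\kappa+\kappa^2Q^2}} .
\end{equation}

\subsection{Reciprocal Signals}\label{sec:recip}

We have $JK^{\mathsf T}J=-K$, and for reciprocal media $JW^{\mathsf T}J=W$. By (\ref{props}), exchanging $\zeta_+$ and $\zeta_-$ then transposes $S$. For a reciprocal signal $f$ is therefore symmetric, and so is a holomorphic function of the sum $\sigma$ and the product $p$ of its two arguments.

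Let $G=\{(\lambda_1+\lambda_2,\lambda_1\lambda_2):|\lambda_1|,|\lambda_2|\le1\}$. Agler and Young~\cite[Theorem 1.1]{AY} proved the following. If $(\sigma,p)\in G$, $|\sigma|<2$, and
\begin{equation}\label{AY}
\frac{2|\sigma-\bar\sigma p|+|\sigma^2-4p|}{4-|\sigma|^2}\le t_0<1,
\end{equation}
then some holomorphic map from the unit disc into $G$ sends $0$ to $(0,0)$ and $t_0$ to $(\sigma,p)$.

For the point (\ref{lam}),
\begin{equation}
p=-\frac{\xi^2}{1-\xi^2},\qquad \sigma=2p,\qquad 1-p=\frac1{1-\xi^2}.
\end{equation}
Since $\re\xi^2=\kappa^2/2-\kappa^2Q^2$, the left side of (\ref{AY}) is
\begin{equation}
\frac{2|p|\,|1-p|}{1-|p|^2}=\frac{2|\xi|^2}{1-2\re\xi^2}
=\frac{2\kappa^2Q^2}{1-\kappa^2+2\kappa^2Q^2}<1 .
\end{equation}
Take this number as $t_0$. For $0<\theta<1$, the function $f(\theta\lambda_1,\theta\lambda_2)$ is holomorphic in $(\sigma,p)$ on a neighbourhood of $G$. Compose it with the Agler--Young map, apply the Schwarz--Pick lemma, and let $\theta\to1$. This gives our second result.

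\medskip\noindent
\emph{For every passive reciprocal apparatus with $|a|\le\kappa<1$, every $z$ with $\gamma>0$, and every reciprocal signal,}
\begin{equation}\label{second}
\rho(F_a,F_0)\le\frac{2\kappa^2Q^2}{1-\kappa^2+2\kappa^2Q^2} .
\end{equation}

That such a signal is even in $a$ is ordinary reciprocity. The content of (\ref{second}) is its size. Second order perturbation theory involves a sum over all modes, divided by their frequency differences. The limit (\ref{second}) requires no knowledge of the modes or of the materials.

\subsection{Optimality of the Limits}\label{sec:sharp}

Let $U$ be any region of the kind considered in section~\ref{sec:kappa}, with $0<\kappa_*(U)<1$. Synchronize its clocks as in (\ref{dual}), and fix $Q\ge\frac12$. Choose a smooth simple closed curve in $U$, of length $L$, with $\oint a=kL$. By (\ref{kstar}) and smoothing, $k$ can be as close to $\kappa_*$ as we please.

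Introduce tube coordinates $(s,y)$ by means of a periodic orthonormal normal frame. The apparatus is the empty coaxial cable
\begin{equation}
0<s<L-\delta,\qquad \delta/2<|y|<\delta .
\end{equation}
Its two adjacent end faces are the ports. On each we use the metric $dy^2$ and the normalized profile $e\propto y/|y|^2$.

On the closed curve, $a_s\,ds-k\,ds$ is exact. By (\ref{tube}), a Lipschitz function $\chi$ independent of $\delta$ therefore reduces $a$ to $k\,ds+O(\delta)$. The two ports lie within $O(\delta)$ of one point, so this resetting changes $S_a$ by $O(\delta)$. Also $g=ds^2+dy^2+O(\delta)$. Maxwell's equations for $g$ are those for the flat metric $ds^2+dy^2$ with $\varepsilon=\mu=\sqrt{\det g}\;g^{-1}=I+O(\delta)$. By (\ref{lip}) we may thus, with error $O(\delta)$, replace the cable by a straight one with $a=k\,ds$.

The straight cable has the exact solutions $E=e(y)\,e^{iz(k\pm1)s}$, $H=\pm\hat s\times E$. They are not reflected at the ports (\ref{ports}). Hence, as $\delta\to0$,
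\begin{equation}\label{cable}
S_a\to\begin{pmatrix}0&e^{iz(1-k)L}\\ e^{iz(1+k)L}&0\end{pmatrix},\qquad
S_0\to\begin{pmatrix}0&e^{izL}\\ e^{izL}&0\end{pmatrix}.
\end{equation}

Now let $z\to0$ along a ray with the given $Q$. For $F=S_{12}$,
\begin{equation}
\rho(F_a,F_0)\to\rho_{\mathbb H}\big((1-k)z,z\big)=\frac{kQ}{\sqrt{1-k+k^2Q^2}} ,
\end{equation}
which is (\ref{first}) with $k$ for $\kappa$.

For (\ref{second}), put $\eta=e^{-i(1-k^2)\omega L}$ and
\begin{equation}
Z(S)=\frac12\left(\frac{1+\eta S_{12}}{1-\eta S_{12}}+\frac{1+\eta S_{21}}{1-\eta S_{21}}\right),\qquad F=\frac{Z-1}{Z+1}.
\end{equation}
Since $\re Z>0$, this $F$ is a reciprocal signal. Physically, $Z$ is proportional to the impedance seen at a tap when the cable is closed into a ring through a phase shifter. Let $q=k^2\omega+i\gamma$. Up to relative errors that vanish with $z$,
\begin{equation}
\frac{i}{Z(S_0)}=\frac L2\,q,\qquad \frac{i}{Z(S_a)}=\frac L2\left(q-\frac{k^2z^2}{q}\right).
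\end{equation}
One checks that $2i\gamma q-k^2z^2=-2(1-k^2)\gamma^2-k^2|z|^2$. Therefore
\begin{equation}
\rho(F_a,F_0)\to\frac{k^2|z|^2}{|2i\gamma q-k^2z^2|}=\frac{2k^2Q^2}{1-k^2+2k^2Q^2}.
\end{equation}
Letting $k\to\kappa_*$ gives our third result.

\medskip\noindent
\emph{For every such region $U$ and every $Q$, the right sides of (\ref{first}) and (\ref{second}), with $\kappa=\kappa_*(U)$, are the exact suprema of the left sides over all admissible apparatus in $U$, frequencies with that $Q$, and signals.}

\medskip
The expansions after (\ref{cable}) require only that $\gamma L$ and $k\omega L$ be small. That is the normal situation for a high finesse optical resonator in slow rotation.

\section{Fringes and Resonances Revisited}\label{sec:tests}

As in~\cite{K1,K2}, we regard the instrument as at rest on the earth in each of its orientations. The spin of the turntable is not included. Numerical values of $\kappa$ are taken from (\ref{rot}), since the earth's gravity alters them negligibly.

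\subsection{The Byl Experiment}

For monochromatic light we use the reciprocity identity (\ref{compare}) of the Appendix, which holds for any solutions at a real frequency $\omega$. Let the media be reciprocal. Let $\psi$ be the field in the rotating apparatus for unit input at the source, port 1. Let $\psi'$ be the field in the reference apparatus for unit input at the detector, port 2. Then
\begin{equation}\label{dwell}
|(S_a-S_0)_{21}|=\frac{\omega}{2}\left|\int_DJ\psi'\cdot K\psi\right|\le\kappa\,\omega\sqrt{\tau\tau'},
\end{equation}
where $\tau=\frac12\int|\psi|^2$ and $\tau'=\frac12\int|\psi'|^2$ are dwell times. A beam crossing a length $\ell$ of a dielectric of index $n$ has $\tau=\frac12(n+1/n)\ell$.

Apply (\ref{dwell}) to each of the two beams. If its reference amplitude has modulus $m>\kappa\omega\sqrt{\tau\tau'}$, its phase changes by at most $\arcsin(\kappa\omega\sqrt{\tau\tau'}/m)$. By (\ref{width}) we may take $\kappa=\Omega w/(1-v^2)$, which tends to zero as $w/R\to0$ at any fixed $v<1$. Hence there is no NTO fringe shift that depends on the surface speed alone, at second order or at any higher order.

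As an illustration, let both beams lie in a tube of radius 1~cm and length 1~m, at wavelength 600~nm. Then (\ref{tube}) gives $\kappa\approx5\times10^{-15}$, and each beam shifts by at most about $10^{-8}$ of a fringe. An effect of relative size $v^2$ would be $2\times10^{-6}$ of a fringe.

\subsection{The Brillet and Hall Experiment}

Near an isolated resonance of a lossless cavity, the reciprocal signal $\det S$ is close to a phase factor times $(z-z_0)/(z-\bar z_0)$. The real part of the zero $z_0$ is the resonance frequency, and its imaginary part $\gamma_0$ is the half width. We therefore follow the motion of a zero.

Let $W$ be holomorphic in $z$. For any signal, suppose that $F_0(z_0)=0$ with $\im z_0=\gamma_0>0$, and that
\begin{equation}
\alpha=2\gamma_0|F_0'(z_0)|>0 .
\end{equation}
Always $\alpha\le1$, and $\alpha\approx1$ for an isolated lossless resonance. Put $Q_0=|z_0|/2\gamma_0$. Let $b=\kappa Q_0/\sqrt{1-\kappa}$ in general, or $b=2\kappa^2Q_0^2/(1-\kappa^2)$ in the reciprocal case. Assume that $b\le\alpha^2/100$.

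Consider the circle $\rho_{\mathbb H}(z,z_0)=t$, where $t=1.2\,b/\alpha\le0.012\,\alpha$. The quantity $2Q$ is the hyperbolic cosine of the hyperbolic distance from $z$ to the imaginary axis. So on the circle $Q\le Q_0(1+t)/(1-t)$, and (\ref{first}) or (\ref{second}) gives
\begin{equation}
\rho(F_a,F_0)\le b\left(\frac{1+t}{1-t}\right)^2<1.05\,b .
\end{equation}
On the same circle, the Schwarz--Pick lemma applied to $F_0(z)(z-\bar z_0)/(z-z_0)$ gives
\begin{equation}
|F_0|\ge\frac{t(\alpha-t)}{1-\alpha t}>1.18\,b .
\end{equation}
A disc for the distance $\rho$ is convex, so the segment from $F_0(z)$ to $F_a(z)$ avoids zero. The two functions therefore have the same winding number, and $F_a$ has a zero $z_a$ inside the circle. This implies $|z_a-z_0|\le2\gamma_0t/(1-t)$. Hence
\begin{equation}\label{shift}
\frac{|z_a-z_0|}{|z_0|}\le
\begin{cases}
\dfrac{1.25\,\kappa}{\alpha\sqrt{1-\kappa}}&\text{for any signal},\\[3mm]
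\dfrac{2.5\,\kappa^2Q_0}{\alpha(1-\kappa^2)}&\text{in the reciprocal case}.
\end{cases}
\end{equation}

The Brillet and Hall table measured 95~cm by 40~cm~\cite{BH,K2}. Taking $w\le1.2$~m in (\ref{width}) gives $\kappa<3\times10^{-13}$. We identify the locked laser frequency with the cavity resonance, and allow $\alpha\ge\frac12$ and $Q_0\le10^9$. The latter covers a finesse of several thousand in their 30.5~cm cavity. Then (\ref{shift}) limits the fractional shift to $5\times10^{-16}$ in every orientation. The recorded signal is more than two orders of magnitude larger.

Any other dependence on orientation belongs to the reference apparatus. It must come from $N$, which varies by about $10^{-16}$ per metre of height, or from a change in the proper dimensions or materials of the instrument.

This locates the origin of the larger prediction in~\cite{K1,K2}. The circumferential light speed $(\pm1-v)/\sqrt{1-v^2}$ used there is $r\,d\phi/(N\,dt)$. It takes $r\,d\phi$ as the distance shown by a rod, whereas the proper distance in (\ref{rot}) is $r\,d\phi/N$. A cavity that kept the former length on being turned from the radial to the circumferential direction would be stretched by $1/N-1\approx v^2/2$. That is the predicted time delay. It is thus an additional hypothesis about solid bodies, and it does not follow from Maxwell's equations in the NTO metric.

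\section{Sagnac Experiments with Arbitrary Media}

\subsection{Co-rotating Media}

Suppose now that the available region lies in $r\le R$ and contains circles about the axis of radius up to $R$. Then $|a|\le\Omega R$, and the circles show that $\kappa_*=\Omega R=v$. Comparison with (\ref{width}) explains why an interferometer that surrounds the axis senses the surface speed, while one that does not surround it senses only $\Omega w$.

A Sagnac instrument compares $S_{21}$ with $S_{12}$. For reciprocal media, section~\ref{sec:recip} shows that these are the values of one function $f$ at $((1+\kappa)z,(1-\kappa)z)$ and at the exchanged point. The argument used for (\ref{first}), centred now at one of these two points, gives
\begin{equation}\label{sagnac}
\rho(S_{21},S_{12})\le\rho_{\mathbb H}\big((1+\kappa)z,(1-\kappa)z\big)
=\frac{2\kappa Q}{\sqrt{1-\kappa^2+4\kappa^2Q^2}} .
\end{equation}
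The cable (\ref{cable}) approaches equality. Hence, for a given region and a given $Q$, no passive arrangement of co-rotating reciprocal media can exceed the limit set by an empty ring. This includes slow light media, photonic crystals and coupled resonators. Terrel et al.~\cite{TDF} reached a similar conclusion for particular coupled resonator designs, compared at equal loss.

\subsection{Media at Rest in the Laboratory}

The assumption that the media co-rotate matters. In the arrangement of Dufour and Prunier~\cite{Post,K1} the glass stays in the laboratory while the interferometer turns. For a full ring of glass with $nv<1$, the ray transit times are $t_\pm=2\pi R/(1/n\mp v)$, so that
\begin{equation}
\frac{t_+-t_-}{t_++t_-}=nv .
\end{equation}
This corresponds to (\ref{cable}) with $k=nv$, which exceeds $\kappa_*=v$. Media moving through the frame can therefore break the limit (\ref{sagnac}).

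\section{Summary and Conclusions}

For a passive linear apparatus at rest in a stationary frame, non-time-orthogonality acts exactly as a pair of opposite frequency shifts of relative size $\kappa$. This yields the limit (\ref{first}) for all signals and the quadratic limit (\ref{second}) for reciprocal ones. Both hold to all orders in the rotation, and both are optimal for every region and every $Q$.

The first order cancellation in the Byl experiment is one case of a general fact. An apparatus that does not encircle the axis responds to its own width times $\Omega$, and not to the surface speed. For a cavity like that of Brillet and Hall the largest possible response is far below their anomalous signal, provided the cavity keeps its proper dimensions. Gain, nonlinearity and media moving through the frame lie outside these results.

\appendix
\section*{Appendix: The Boundary Value Problem}

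This appendix proves (\ref{props}) and (\ref{lip}) by the usual energy and reciprocity arguments. Dots denote bilinear products, with no complex conjugation.

Let $A$ be a bounded $6\times6$ matrix field with $\im A\ge\beta>0$. The equations are $\curl E=i(A\psi)_H$ and $\curl H=-i(A\psi)_E$. Let $V$ be the Hilbert space of fields $E$ such that $E$ and $\curl E$ are in $L^2(D)$, while $E_T$ is in $L^2(\partial D)$ and vanishes off $\Gamma$. For $\psi,\psi'\in V\times L^2$ put
\begin{equation}
C_A(\psi,\psi')=-\int_D\big(i\,J\psi'\cdot A\psi+H'\cdot\curl E+H\cdot\curl E'\big)+\int_\Gamma E_T\cdot E'_T .
\end{equation}
Integration by parts shows that the weak form of the problem with input $u$ is
\begin{equation}\label{weak}
C_A(\psi,\psi')=2\int_\Gamma u\cdot E_T'\quad\text{for all }\psi',\qquad u_{\rm out}=E_T-u .
\end{equation}
For $\psi'=J\bar\psi$ the two curl terms sum to an imaginary number, so
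\begin{equation}\label{coerc}
\re C_A(\psi,J\bar\psi)=\int_D\bar\psi\cdot(\im A)\psi+\|E_T\|^2 .
\end{equation}

The lower right block of $A$ has an inverse of norm at most $1/\beta$. The equation $\curl E=i(A\psi)_H$ therefore expresses $H$ as a bounded linear function of $E\in V$. After this substitution $C_A$ no longer depends on $H'$, and is a bounded form on $V$. It is coercive, by (\ref{coerc}) and the inequality $\|\curl E\|\le\sup\|A\|\,\|\psi\|$. The Lax--Milgram lemma gives a unique solution. The reduced form is holomorphic in $A$, and so the solution is too.

Combining (\ref{weak}) and (\ref{coerc}) gives the energy balance
\begin{equation}\label{energy}
\|u\|^2-\|u_{\rm out}\|^2=\int_D\bar\psi\cdot(\im A)\psi\ \ge\ \beta\|\psi\|^2 .
\end{equation}
Traces of elements of $V$ are dense among tangential $L^2$ fields on $\Gamma$, so by (\ref{weak}) $\psi\ne0$ whenever $u\ne0$. As there are finitely many port modes, $\|S[A]\|<1$.

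Finally, write $B^r=JB^{\mathsf T}J$, and note that $C_B(\psi,\psi')=C_{B^r}(\psi',\psi)$. Let $\psi$ solve (\ref{weak}) for $A$ with input $u$, and let $\psi'$ solve it for $B^r$ with input $u'$. Testing each equation with the other solution and subtracting, we find
\begin{equation}\label{compare}
\int_\Gamma u'\cdot u_{\rm out}-\int_\Gamma u\cdot u'_{\rm out}=\frac i2\int_DJ\psi'\cdot(A-B)\psi .
\end{equation}
No positivity was used in this step, so it also holds for solutions at real frequency.

Taking $A=B$ gives $S[B^r]=S[B]^{\mathsf T}$, which completes (\ref{props}). For general $A$, the left side of (\ref{compare}) is then $u'\cdot(S[A]-S[B])u$. Since $\im B^r\ge\beta$, (\ref{energy}) bounds both $\|\psi\|$ and $\|\psi'\|$ by $\beta^{-1/2}$ for unit inputs. This proves (\ref{lip}).

\end{document}
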